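\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Matrix monotonicity at a fixed size]{Free Pick functions and matrix monotonicity at a fixed size in several noncommuting variables}
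\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noncommutative L\"owner theorem identifies the free functions that are monotone on matrices of every size with free Pick functions. We prove a quantitative form that assumes monotonicity at one size $N$ and no regularity. In $d\ge2$ variables, such a function agrees with a rational free Pick function to order $4\log_dN-O(1)$, uniformly on matrices of size at most $N/4$, and to order $2\log_dN-O(1)$ on all matrices of size at most $N$. Both orders are optimal up to an additive constant. We also find the exact size, $\sum_{j=0}^m d^{\min(j,m-j)}$, at which monotonicity forces the localizing matrices of order $m$ to be positive semidefinite.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{Pick function} is a holomorphic map of the upper half plane into its closure. A function $f:(-1,1)\to\R$ is \emph{$N$-monotone} if $A\le B$ implies $f(A)\le f(B)$ for self-adjoint $N$ by $N$ matrices with spectrum in $(-1,1)$.

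\begin{theorem}[L\"owner \cite{lo}]
A function $f:(-1,1)\to\R$ is $N$-monotone for every $N$ if and only if it continues analytically to a Pick function.
\end{theorem}

Behind this theorem lies a theory at each fixed size.

\begin{theorem}[Dobsch \cite{dob}, Donoghue \cite{don}]\label{dobsch}
A function $f$ of class $C^{2N-1}$ is $N$-monotone if and only if the Hankel matrix $[f^{(i+j+1)}(t)/(i+j+1)!]_{0\le i,j<N}$ is positive semidefinite for every $t$.
\end{theorem}

Thus matrices of size $N$ control $2N-1$ derivatives. Correspondingly, $N$-monotonicity is closely tied to interpolation by Pick functions at about $2N$ points \cite{aks}. See \cite{hei} for a recent account, and \cite{amy} for commuting tuples of a fixed size. We ask how much a single size controls when the variables do not commute.

\subsection{The free functional calculus}

Let $\RR^d_n$ be the space of $d$-tuples of self-adjoint $n$ by $n$ matrices. Tuples are ordered coordinatewise, and $\norm X=\max_i\norm{X_i}$. A \emph{real free domain} is a set $D=\bigcup D_n$, with $D_n$ open in $\RR^d_n$, which is closed under direct sums, direct summands and unitary similarity. It is \emph{convex} if each $D_n$ is. A \emph{real free function} takes $D_n$ into $\RR^1_n$ and satisfies
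\[
f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(U^*XU)=U^*f(X)U\quad(U\text{ unitary}).
\]
It is \emph{matrix monotone} if $X\le Y$ implies $f(X)\le f(Y)$. Let $\Pi^d$ be the set of matrix tuples with all $\IM Z_i>0$. A \emph{free Pick function} is a holomorphic function on $\Pi^d$ that respects sizes, direct sums and similarities and has $\IM g(Z)\ge0$.

\begin{theorem}[Pascoe, Tully-Doyle \cite{ptd}]\label{ptd}
A real analytic free function on a convex real free domain is matrix monotone if and only if it continues analytically to a free Pick function.
\end{theorem}

Pascoe and Tully-Doyle also showed that monotonicity of a power series $\sum c_wx^w$ is detected by the infinite \emph{localizing matrices} $[c_{\alpha^*x_i\beta}]_{\alpha,\beta}$. Here $\alpha,\beta$ are words and $\alpha^*$ is $\alpha$ reversed. P\'alfia \cite{pal} proved Theorem \ref{ptd} on the positive cone without assuming analyticity. Pascoe \cite{pas} did so on convex domains over operator systems, and another proof is in \cite{royal}. All of these theorems assume monotonicity at every size.

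\subsection{Free matrix monotonicity at a fixed size}

We work on the \emph{free cube} $\Q=\bigcup\Q_n$, where $\Q_n=\{X\in\RR^d_n:\norm X<1\}$. A function is \emph{$N$-monotone on $\Q$} if it is defined on $\Q_1\cup\dots\cup\Q_N$ and is a monotone real free function there. No continuity is assumed. For $N\ge2$ the number
\[
\kappa=\frac{d}{dt}f(t,\dots,t)\Big|_{t=0}
\]
exists by Lemma \ref{diff}. A free power series is \emph{convergent} if its homogeneous expansion converges locally uniformly on $\{\norm Z<1\}$ at each size. Put
\[
\nu(m)=\sum_{j=0}^m d^{\min(j,m-j)}.
\]
For $d=1$ this is $m+1$. For $d\ge2$ it is at most $4d^{m/2}$, roughly the square root of the number of words of length $m$.

The following is our main result.

\begin{theorem}\label{main}
Let $f$ be $N$-monotone on $\Q$, and let $m\ge0$ and $k\ge1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $k+7\nu(m)\le N/2$;
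\item[(b)] $k+7\nu(m)<N$, and $f$ is differentiable on $\Q_{N-1}$;
\item[(c)] $k+\nu(m)<N$, and $f$ is given by a convergent free power series.
\end{enumerate}
Then there is a rational free Pick function $g$, matrix monotone on all of $\Q$, such that
\[
\norm{f(X)-g(X)}\le2\kappa\,\frac{\norm X^{2m+2}}{1-\norm X}
\]
for every $X\in\Q$ of size at most $k$.
\end{theorem}

Letting $N\to\infty$ recovers Theorem \ref{ptd}, without the analyticity hypothesis (Corollary \ref{limit}). With half the order of contact, we reach every size at which $f$ is defined.

\begin{theorem}\label{top}
Let $f$ be $N$-monotone on $\Q$, and suppose $16(1+d+\dots+d^j)\le N$. Then there is a rational free Pick function $g$, matrix monotone on $\Q$, with
\[
\norm{f(X)-g(X)}\le4\kappa\,\frac{\norm X^{2j+1}}{1-\norm X}
\]
for every $X\in\Q$ of size at most $N$.
\end{theorem}

\subsection{Sharpness}

The number $\nu(m)$ is an exact threshold. The next theorem is a fixed-size form of the localizing matrix criterion of \cite{ptd}.

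\begin{theorem}\label{exact}
Let $N\ge1$ and $m\ge0$. Let $f=\sum c_wx^w$ range over the free power series with $c_{w^*}=\overline{c_w}$ that converge near $0$ and are $N$-monotone near $0$. The following are equivalent.
\begin{enumerate}
\item $N\ge\nu(m)$.
\item For every $f$ and $i$, the matrix $[c_{\alpha^*x_i\beta}]_{|\alpha|,|\beta|\le m}$ is positive semidefinite.
\item For every $f$, the Taylor polynomial of degree $2m+1$ is a limit of Taylor polynomials of rational free Pick functions that are matrix monotone near $0$.
\end{enumerate}
If $N<\nu(m)$, then (2) fails for a polynomial $f$.
\end{theorem}

Giving up contact at the origin does not produce essentially better approximations, and the loss at size $N$ cannot be avoided.

\begin{theorem}\label{lower}
Let $d,N\ge2$.
\begin{enumerate}
\item Put $\ell=4\lceil\log_d(45000N)\rceil+1$. There is a convergent free power series $f$, which is $N$-monotone on $\Q$ and has $\kappa=1$, such that for every matrix monotone $g$ on $\Q$ and $0<r<1$,
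\[
\sup\{\norm{f(X)-g(X)}:X\in\Q_{\ell+1},\ \norm X\le r\}\ge(r/C)^{\ell}.
\]
The constant $C$ depends only on $d$.
\item There is a continuously differentiable $N$-monotone function $f$ on $\Q$ such that no real analytic function $g$ on $\Q_N$ satisfies $f(X)-g(X)=o(\norm X^{2\lceil\log_dN\rceil+7})$ as $X\to0$.
\end{enumerate}
\end{theorem}

To summarize, let $E_N(r)$ be the worst uniform distance from an $N$-monotone function with $\kappa\le1$ to the matrix monotone functions on $\Q$, measured on tuples of size at most $N/4$ and norm at most $r$. Take the largest $m$ with $28\nu(m)\le N$ in Theorem \ref{main}. For $d\ge2$ and large $N$ we obtain
\begin{equation}\label{rate}
(r/C)^{4\log_dN+C}\le E_N(r)\le\frac{2}{1-r}\,r^{4\log_d(N/112)}.
\end{equation}
So the convergence in L\"owner's theorem is polynomial in $N$ as soon as there are two noncommuting variables. For $d=1$, Theorem \ref{main} gives exponential convergence.

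Three points are not settled here. For fixed $r$, we do not identify the exact power of $N$ in \eqref{rate}. For nondifferentiable $f$, we do not know where between the sizes $N/2$ and $N$ the order of contact drops. Finally, for convergent series our proof matches the coefficients through degree $2m+1$ by a function monotone on the \emph{whole} cube when $N>\nu(m)$. This can fail when $N<\nu(m)$, and we leave $N=\nu(m)$ open.

\subsection{The structure of the paper}

Section \ref{background} treats power series. Its key fact is that each polynomial of degree $m$ can be represented by matrices of size $\nu(m)$, although the space of these polynomials has dimension about $\nu(m)^2$. In Section \ref{foundations} we show that $f$ can be interpolated to first order, at one tuple and one vector, by a rational Pick function. In Section \ref{lowner} we assemble many such interpolants into one model. This is possible because each axiom of a model involves at most three polynomials at a time. Section \ref{sharp} contains the examples.

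\section{Background}\label{background}

\subsection{Free power series}

We write $\emp$ for the empty word. We identify a series $p=\sum p(w)w$ with its coefficient function, and let $\PP_m$ be the polynomials of degree at most $m$. Put
\[
p^*(w)=\overline{p(w^*)},\qquad(\partial_\alpha p)(\beta)=p(\alpha\beta),\qquad\partial_i=\partial_{x_i}.
\]
Thus $p=p(\emp)+\sum_ix_i\,\partial_ip$. The tuple with $H$ in slot $i$ and zeros elsewhere is $H\ee_i$.

Call a matrix tuple $T$ \emph{stable} if it is similar to a tuple of norm less than $1$. For stable $T$ put
\[
s^T_{h,v}(w)=h^*T^wv.
\]
These series form a vector space $\mathcal S$, and $\partial_is^T_{h,v}=s^T_{T_i^*h,v}$. If $p=s^T_{h,v}$ and $q=s^{T'}_{h',v'}$, then
\begin{equation}\label{product}
q^*x_ip=s^Z_{v'\oplus0,\,0\oplus v},\qquad Z=\begin{pmatrix}T'^*&h'h^*\ee_i\\0&T\end{pmatrix}.
\end{equation}
Scaling the corner shows that $Z$ is stable.

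For a convergent series $F=\sum c_wx^w$ and $s=s^T_{h,v}$, define
\[
\Lambda_F(s)=\sum_{l}\sum_{|w|=l}c_ws(w)=h^*F(T)v,\qquad B^F_i(p,q)=\Lambda_F(q^*x_ip).
\]
The matrix of the form $B_i^F$ on $\PP_m$ is $[c_{\alpha^*x_i\beta}]$. For $X\in\Q$, the product rule gives
\begin{equation}\label{deriv}
B^F_i(s^X_{h,v},s^X_{h',v})=\ip{DF(X)[h'h^*\ee_i]v}{v}.
\end{equation}
Derivatives are always extended complex linearly in the direction. Since cubes are convex, a differentiable function is $N$-monotone on a cube exactly when the right side of \eqref{deriv} is nonnegative there for $h=h'$.

\subsection{Realizations}

Let $P_1,\dots,P_d$ be orthogonal projections summing to $I$ on a finite dimensional Hilbert space. Let $A$ be a self-adjoint contraction and $b$ a vector with $\norm b^2=\kappa$. Write $Z_P=\sum P_i\otimes Z_i$. We denote by $\LL_\kappa$ the set of all functions
\[
g(Z)=(b^*\otimes I)Z_P\big(I-(A\otimes I)Z_P\big)^{-1}(b\otimes I)
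\]
obtained in this way. Each is a rational free Pick function, because $Z_P^{-1}-A\otimes I$ has negative imaginary part on $\Pi^d$. We have $g(0)=0$, and the homogeneous parts of $g$ satisfy
\begin{equation}\label{homog}
\norm{g^{(l)}(Z)}\le\kappa\norm Z^l.
\end{equation}
For $p\in\mathcal S$ put
\[
J_gp=\sum_l\sum_{|\alpha|=l}p(\alpha)(AP)^\alpha b,\qquad AP=(AP_1,\dots,AP_d).
\]
The sum converges geometrically in $l$. The coefficient of $x_{i_1}\cdots x_{i_l}$ in $g$ is $\ip{P_{i_1}AP_{i_2}\cdots AP_{i_l}b}{b}$, so
\begin{equation}\label{gram}
B^g_i(p,q)=\ip{P_iJ_gp}{J_gq},\qquad J_gp=p(\emp)b+A\sum_iP_iJ_g\partial_ip.
\end{equation}
In particular $g$ is matrix monotone on $\Q$.

\subsection{The rank of a polynomial}

The \emph{rank} of a series $p$ is $\dim\spn\{\partial_\alpha p\}$, the rank of the Hankel matrix $[p(\alpha\beta)]$. The rank of $s^T_{h,v}$ is at most the size of $T$, and a rank bound passes to coefficientwise limits. The following is the classical realization of Fliess \cite{fl}, together with a count.

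\begin{lemma}\label{rank}
Every $p\in\PP_m$ equals $s^T_{h,y}$ for a strictly upper triangular tuple $T$ of size at most $\nu(m)$. If the part of $p$ of degree $m$ is the sum of all palindromes of length $m$, then $p$ has rank $\nu(m)$.
\end{lemma}

\begin{proof}
Let $a=\lfloor m/2\rfloor$. There are $\sum_{j\le a}d^j$ words $\alpha$ of length at most $a$, and $\partial_\alpha p\in\PP_{m-a-1}$ for all longer words. So $E=\spn\{\partial_\alpha p\}$ has dimension at most $\nu(m)$. Choose a basis $(p_\mu)$ of $E$ adapted to the filtration by degree, in order of decreasing degree. Write $\partial_ip_\mu=\sum_\lambda(T_i)_{\mu\lambda}p_\lambda$ and $y_\mu=p_\mu(\emp)$. Then $T$ is strictly upper triangular and $(p_\mu(w))_\mu=T^wy$. This proves the first claim.

For the second, consider the matrix $[p(\alpha\beta)]$ with $|\alpha|=j$ and $|\beta|=m-j$. If $j\le m/2$, its rows are nonzero and have disjoint supports. Otherwise its columns do. So it has rank $d^{\min(j,m-j)}$. Its rows are the parts of degree $m-j$ of the polynomials $\partial_\alpha p\in\PP_{m-j}$. Summing over $j$ gives $\dim E\ge\nu(m)$.
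\end{proof}

A triangular tuple is a limit of tuples similar to self-adjoint ones of the same size. Let $X\in\Q$, which may be absent, and let $T$ be strictly upper triangular. Put
\[
\Delta_t=\operatorname{diag}(t,t^2,\dots),\qquad Y_t=\Delta_t^{-1}T\Delta_t+(\Delta_t^{-1}T\Delta_t)^*,
\]
and let $X_t=X\oplus Y_t$ and $\Sigma_t=I\oplus\Delta_t$. As $t\downarrow0$ we have $Y_t\to0$, so $X_t\in\Q$ for small $t$. Moreover
\[
T_t:=\Sigma_tX_t\Sigma_t^{-1}=X\oplus(T+\Delta_t^2T^*\Delta_t^{-2})\longrightarrow X\oplus T.
\]
For $p=s^{X\oplus T}_{h,v\oplus y}$, define
\begin{equation}\label{approx}
h_t=\Sigma_th,\qquad v_t=\Sigma_t^{-1}(v\oplus y),\qquad p_t=s^{X_t}_{h_t,v_t}=s^{T_t}_{h,v\oplus y}.
\end{equation}

\begin{lemma}\label{cont}
Let $q=s^{X\oplus T}_{h',v\oplus y}$, and let $F$ be a convergent series. Then $B_i^F(p_t,q_t)\to B_i^F(p,q)$ and $B^F_i(\partial_ip_t,\partial_ip_t)\to B^F_i(\partial_ip,\partial_ip)$. The convergence is uniform over $F\in\LL_\kappa$.
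\end{lemma}

\begin{proof}
By \eqref{product}, each quantity is a fixed matrix coefficient of $F(Z_t)$, where $Z_t$ converges to a stable tuple. After one similarity, the $Z_t$ with $t$ small lie in a compact subset of $\{\norm Z<1\}$. There $F$ is continuous, and $\LL_\kappa$ is equicontinuous by \eqref{homog} and the Cauchy estimates.
\end{proof}

\section{Foundations}\label{foundations}

\subsection{Finite Hamburger models}

We use a finite dimensional variant of the Hamburger models of \cite{ptd}.

\begin{definition}
Let $\V\subset\mathcal S$ be a finite dimensional subspace that contains $1$ and is invariant under each $\partial_i$. A \emph{Hamburger model on $\V$} is a list of sesquilinear forms $B_1,\dots,B_d$ on $\V$ such that
\begin{enumerate}
\item[(H1)] $B_i(p,p)\ge0$;
\item[(H2)] $\sum_iB_i(\partial_ip,q)=\sum_iB_i(p,\partial_iq)$ if $p(\emp)=q(\emp)=0$;
\item[(H3)] $\sum_iB_i(p,p)\le\sum_iB_i(\partial_ip,\partial_ip)$ if $p(\emp)=0$.
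\end{enumerate}
Its \emph{mass} is $\sum_iB_i(1,1)$.
\end{definition}

The forms $B_i^F$ always satisfy (H2), both sides being $\Lambda_F(q^*p)$. For $g\in\LL_\kappa$, \eqref{gram} shows that the $B^g_i$ are a Hamburger model of mass $\kappa$.

For the converse we need Krein's extension theorem \cite{kr}. It states that a contraction $A$ defined on a subspace $\mathcal D$ of a Hilbert space, with $\ip{Ax}{y}=\ip{x}{Ay}$ for $x,y\in\mathcal D$, extends to a self-adjoint contraction of the whole space.

\begin{proposition}\label{model}
For every Hamburger model of mass $\kappa$ on $\V$ there is $g\in\LL_\kappa$ with $B_i=B_i^g$ on $\V$.
\end{proposition}

\begin{proof}
Let $\mathcal H_i$ be the quotient of $\V$ by the null space of $B_i$. Let $P_i$ be the projection of $\mathcal H=\bigoplus\mathcal H_i$ onto $\mathcal H_i$. Let $Jp\in\mathcal H$ be the list of classes of $p$, and put $b=J1$. For $p(\emp)=0$ define
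\[
A\sum_iP_iJ\partial_ip=Jp.
\]
By (H3), $A$ is well defined and contractive, and by (H2) it is symmetric. Extend it by Krein's theorem, and let $g$ be the resulting element of $\LL_\kappa$.

For every $p\in\V$ we have $Jp=p(\emp)b+\sum_iAP_iJ\partial_ip$. Iterating,
\[
Jp=\sum_{|\alpha|<l}p(\alpha)(AP)^\alpha b+\sum_{|\alpha|=l}(AP)^\alpha J\partial_\alpha p.
\]
Write $p=s^T_{h,v}$ with $\norm T<1$, and take a basis $(p_\mu)$ of $\V$. Its coordinate functionals are finite combinations of the functionals $q\mapsto q(\beta)$. Hence $\partial_\alpha p=\sum_\mu(h^*T^\alpha v_\mu)p_\mu$ for some vectors $v_\mu$ independent of $\alpha$. The last sum above is therefore
\[
\sum_\mu(I\otimes h^*)\Big(\sum_iAP_i\otimes T_i\Big)^l(Jp_\mu\otimes v_\mu)=O(\norm T^l).
\]
So $J=J_g$ on $\V$, and \eqref{gram} finishes the proof.
\end{proof}

\subsection{The derivative of an $N$-monotone function}

Let $f$ be $N$-monotone on $\Q$. The substitution $Y_i=(I+X_i)(I-X_i)^{-1}$ is an order isomorphism of $\Q$ onto the positive definite tuples. Write $\tilde f(Y)=f(X)$.

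Let $Z$ be a positive definite tuple of size at most $N$, let $V$ be an isometry, and let $\ep>0$. Relative to the range of $V$ and its complement, $Z\le(V^*ZV+\ep)\oplus\lambda I$ for large $\lambda$. Hence
\begin{equation}\label{jensen}
V^*\tilde f(Z)V\le\tilde f(V^*ZV+\ep).
\end{equation}
The passage from \eqref{jensen} to concavity in the next proof is known; see \cite{mat,han}, and \cite{pal} for several variables.

\begin{lemma}\label{diff}
If $2n\le N$, then $f$ is differentiable on $\Q_n$.
\end{lemma}

\begin{proof}
Fix $v\in\C^n$ and put $\varphi(Y)=\ip{\tilde f(Y)v}{v}$. Taking $Z=Y\oplus Y'$ in \eqref{jensen} gives
\[
\lambda\varphi(Y)+(1-\lambda)\varphi(Y')\le\varphi(\lambda Y+(1-\lambda)Y'+\ep),\qquad0\le\lambda\le1.
\]
So $\varphi^+(Y)=\lim_{\ep\downarrow0}\varphi(Y+\ep)$ is finite and concave, hence continuous. Since $\varphi^+(Y-\ep)\le\varphi(Y)\le\varphi^+(Y)$, we have $\varphi=\varphi^+$.

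It follows that $X\mapsto\ip{f(X)v}{v}$ is touched from above at each point by a smooth function. The same argument applied to $-f(-X)$ shows that it is also touched from below. Hence it is differentiable. Now polarize in $v$.
\end{proof}

\begin{lemma}\label{gradient}
Suppose $n<N$ and $f$ is differentiable on $\Q_n$. For $X\in\Q_n$ and $v\in\C^n$, define $\rho_i$ by $\ip{Df(X)[H]v}{v}=\sum_i\tr\rho_iH_i$. Then
\begin{enumerate}
\item $\rho_i\ge0$;
\item $\sum_i[X_i,\rho_i]=[f(X),vv^*]$;
\item $\sum_ih^*\rho_ih\le\sum_ih^*X_i\rho_iX_ih$ whenever $h\perp v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is monotonicity. For (2), differentiate $f(e^{tK}Xe^{-tK})=e^{tK}f(X)e^{-tK}$ at $t=0$ for skew-adjoint $K$, and pair with $vv^*$.

For (3), let $\varphi$ be as above and let $h\perp v$ be a unit vector. For $0\le t<1$ put $C_t=I-thh^*$. The map
\[
Vx=C_tx\oplus(2t-t^2)^{1/2}h^*x
\]
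is an isometry into $\C^{n+1}$, and $Vv=v\oplus0$. Apply \eqref{jensen} to $Z=Y\oplus\ep$ and let $\ep\to0$. This gives $\varphi(Y)\le\varphi(C_tYC_t)$. Let $(\sigma_i)$ be the gradient of $\varphi$ at $Y$. Differentiating at $t=0$ gives
\[
\sum_ih^*(Y_i\sigma_i+\sigma_iY_i)h\le0.
\]
By the chain rule $\sigma_i=\frac12(I-X_i)\rho_i(I-X_i)$, so $Y_i\sigma_i+\sigma_iY_i=\rho_i-X_i\rho_iX_i$.
\end{proof}

\subsection{Interpolation at one point}

The idea of recovering $f(X)v$ from a supporting functional is due to P\'alfia \cite{pal}. We need a version that keeps track of the size and of the derivative.

\begin{proposition}\label{interp}
Suppose $f(0)=0$, $n+1<N$, and $f$ is differentiable on $\Q_{n+1}$. For $X\in\Q_n$ and $v\in\C^n$ there is $g\in\LL_\kappa$ such that, for all $H$,
\[
g(X)v=f(X)v,\qquad\ip{Dg(X)[H]v}{v}=\ip{Df(X)[H]v}{v}.
\]
\end{proposition}

\begin{proof}
Replace $X$ by $0\oplus X$ and $v$ by $1\oplus v$, and put $e=1\oplus0$. Then $X_ie=0$, $f(X)e=0$ and $v^*e=1$. Write $s_h=s^X_{h,v}$, so that $s_e=1$. Let $\V$ be the space of all $s_h$. With $\rho_i$ as in Lemma \ref{gradient}, define
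\[
B_i(s_h,s_{h'})=h^*\rho_ih'.
\]
To see that this is well defined, suppose $s_h=0$. Then $h$ is orthogonal to the reducing subspace generated by $v$, so $\ip{f(X+thh^*\ee_i)v}{v}$ does not depend on $t$. Thus $h^*\rho_ih=0$, and so $\rho_ih=0$.

We have $s_h(\emp)=h^*v$ and $\partial_is_h=s_{X_ih}$. So the three parts of Lemma \ref{gradient} give (H1), (H2) and (H3). The mass is $\sum_ie^*\rho_ie=\kappa$.

Take $g$ from Proposition \ref{model}. The derivatives agree by \eqref{deriv}. Finally, for every $h$,
\[
h^*g(X)v=\sum_iB_i(\partial_is_h,1)=h^*\sum_i[X_i,\rho_i]e=h^*[f(X),vv^*]e=h^*f(X)v.\qedhere
\]
\end{proof}

\section{L\"owner's theorem at a fixed size}\label{lowner}

\subsection{The Hamburger model construction}

Assume the hypotheses of Theorem \ref{main}, and subtract a constant so that $f(0)=0$. Write $\nu=\nu(m)$. Fix $X\in\Q$ of size at most $k$ and a unit vector $v$. Put
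\[
\V=\PP_m+\{s^X_{h,v}:h\text{ arbitrary}\},\qquad s=s^X_{v,v}.
\]

\begin{lemma}\label{glue}
There is a Hamburger model of mass $\kappa$ on $\V$ with
\begin{equation}\label{value}
\sum_iB_i(\partial_is,1)=\ip{f(X)v}{v},
\end{equation}
whose restriction to $\PP_m$ does not depend on $X$ or $v$.
\end{lemma}

\begin{proof}
In case (c), take $B_i=B_i^f$. Only (H1) and (H3) need proof. By Lemma \ref{rank}, each $p\in\V$ is $s^{X\oplus T}_{h,v\oplus y}$ with $T$ strictly upper triangular of size at most $\nu$. The tuples $X_t$ of \eqref{approx} have size at most $k+\nu<N$, and $p_t(\emp)=p(\emp)$. By Lemma \ref{gradient} and \eqref{deriv}, the inequalities (H1) and (H3) hold for $p_t$. They pass to the limit by Lemma \ref{cont}.

In cases (a) and (b), Proposition \ref{interp} applies at every size $n\le k+6\nu$; in case (a) this uses Lemma \ref{diff}. A \emph{presentation} of a family of elements of $\V$ is a way of writing them all as $s^{X\oplus T}_{h,v\oplus y}$, with a common $y$ and a common strictly upper triangular $T$ of size at most $3\nu$. By Lemma \ref{rank} and direct sums, any three elements have a presentation.

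Given a presentation of $p$ and $q$, with vectors $h$ and $h'$, set
\[
\beta_t=\ip{Df(X_t)[h'_th_t^*\ee_i]v_t}{v_t}.
\]
Let $\tilde\beta_u$ come from a second presentation of $p$ and $q$, possibly the same one. Apply Proposition \ref{interp} to the tuple and vector
\[
X\oplus Y_t\oplus\tilde Y_u,\qquad v\oplus\Delta_t^{-1}y\oplus\Delta_u^{-1}\tilde y.
\]
The size is at most $k+6\nu$. Use directions supported on the first and second summands, and then on the first and third. Since $f$ respects direct sums, we obtain a single $g\in\LL_\kappa$ with
\[
\beta_t=B^g_i(p_t,q_t),\qquad\tilde\beta_u=B^g_i(\tilde p_u,\tilde q_u).
\]
By the uniformity in Lemma \ref{cont}, both numbers differ from $B_i^g(p,q)$ by $o(1)$ as $t,u\to0$. Thus
\[
B_i(p,q)=\lim_{t\to0}\beta_t
\]
exists and does not depend on the presentation. If $p,q\in\PP_m$, we may take $h,h'$ supported on the summand $T$. Then $\beta_t$ does not involve $X$ or $v$.

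Now fix a presentation, and let $g_t$ be an interpolant at $(X_t,v_t)$. Lemma \ref{cont} gives
\[
B_i(p,q)=\lim_{t\to0}B^{g_t}_i(p,q)
\]
for all $p,q\in\V$ that can be written using this $T$ and $y$. These elements form a subspace invariant under each $\partial_i$, and any three elements of $\V$ lie in such a subspace. So sesquilinearity, (H1)--(H3) and the value of the mass are inherited from the $B_i^{g_t}$. Finally $g_t(X)v=f(X)v$, which gives \eqref{value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{model} to the restriction of the model to $\PP_m$. This gives $g\in\LL_\kappa$, independent of $X$ and $v$. Apply it also on $\V$, to get $\hat g\in\LL_\kappa$.

By \eqref{value}, $\ip{\hat g(X)v}{v}=\ip{f(X)v}{v}$. Every nonempty word of length at most $2m+1$ is $\alpha^*x_i\beta$ with $|\alpha|,|\beta|\le m$. So $g$ and $\hat g$ have the same coefficients through degree $2m+1$. By \eqref{homog},
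\[
|\ip{(f(X)-g(X))v}{v}|=|\ip{(\hat g(X)-g(X))v}{v}|\le2\kappa\sum_{l\ge2m+2}\norm X^l.
\]
Since $f(X)-g(X)$ is self-adjoint, the theorem follows.
\end{proof}

\subsection{The largest sizes}

\begin{proof}[Proof of Theorem \ref{top}]
Let $k=1+d+\dots+d^j$. Since $\nu(j)\le k$, Theorem \ref{main}(a) applies with $m=j$ and gives $g\in f(0)+\LL_\kappa$. Let $X\in\Q$ have size at most $N$ and norm $r$, and let $v$ be a unit vector. Put
\[
K_a=\spn\{X^\alpha v:|\alpha|\le a\},
\]
so that $\dim K_j\le k$. Fix $r<t<1$. Relative to $K_j\oplus K_j^\perp$, write
\[
X_i=\begin{pmatrix}A_i&C_i\\C_i^*&D_i\end{pmatrix},\qquad Y_i=A_i+C_i(t-D_i)^{-1}C_i^*.
\]
Then $X\le Y\oplus tI$, so $\ip{f(X)v}{v}\le\ip{f(Y)v}{v}$. We have $Y_i\ge A_i\ge-r$. Also $t-Y_i$ is a Schur complement of $t-X_i\ge t-r$, so $Y_i\le r$.

Since $C_i^*$ vanishes on $K_{j-1}$, we have $Y^\alpha v=X^\alpha v$ for $|\alpha|\le j$. Hence $\ip{Y^wv}{v}=\ip{X^wv}{v}$ for $|w|\le2j$. By Theorem \ref{main} and \eqref{homog},
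\[
\ip{f(X)v}{v}\le\ip{g(Y)v}{v}+\frac{2\kappa r^{2j+2}}{1-r}\le\ip{g(X)v}{v}+\frac{4\kappa r^{2j+1}}{1-r}.
\]
The same argument applied to $-f(-X)$ and $-g(-X)$ gives the lower bound.
\end{proof}

\subsection{Passing to the limit}

We now deduce the substantial direction of Theorem \ref{ptd}. As noted in the introduction, this form of it is known.

\begin{corollary}\label{limit}
A matrix monotone real free function on a convex real free domain $D$ is real analytic at each size and continues analytically to a free Pick function. If $D=\Q$, it is given by a convergent series which is a coefficientwise limit of elements of $f(0)+\LL_\kappa$.
\end{corollary}

\begin{proof}
Let $D=\Q$. Theorem \ref{main} gives functions $g_m\in f(0)+\LL_\kappa$ that converge to $f$ pointwise on $\Q$. By \eqref{homog} and Vitali's theorem, they converge locally uniformly on $\{\norm Z<1\}$. They have nonnegative imaginary part on $\Pi^d$, so by normality they converge there too. The limit is a free Pick function.

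In general, let $X^0\in D_n$, and let $F^1,\dots,F^M$ be a basis of $\RR^d_n$ consisting of positive semidefinite tuples. The tuple $X^0\otimes I+\sum F^l\otimes Y_l$ is an average of $M$ tuples, each unitarily equivalent to a direct sum of points $X^0+tF^l$. So it lies in $D$ for $Y$ in a small cube. For each $u\in\C^n$, the first paragraph applies to
\[
Y\mapsto(u^*\otimes I)f\Big(X^0\otimes I+\sum F^l\otimes Y_l\Big)(u\otimes I).
\]
Thus $f$ is real analytic on $D_n$.

Averaging over a unitary orbit shows that $D$ contains a scalar point, hence a cube about it. On this cube $f$ continues to a free Pick function $G$. The holomorphic extension of $f$ to a thin neighborhood of $D_n$ agrees with $G$ near the scalar point. We can choose the neighborhood to meet $\Pi^d$ in a connected set, and then the two agree on all of that set.
\end{proof}

\section{Sharpness of the estimates}\label{sharp}

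\subsection{The localizing matrices}

We begin with a local criterion in the spirit of Theorem \ref{dobsch}. In one variable, Hankel matrices are used to construct $N$-monotone polynomials in \cite{hjt,ost}. A polynomial $f$ is \emph{self-adjoint} if $f^*=f$.

\begin{lemma}\label{local}
Let $f$ be a self-adjoint polynomial. Suppose $B_i^f(p,p)>0$ for all $i$ and all nonzero polynomials $p$ of rank at most $N$. Then for each $j$ there are $c,\delta>0$ such that
\[
\ip{Df(X)[hh^*\ee_i]v}{v}\ge c\sum_{|\alpha|\le j}|h^*X^\alpha v|^2
\]
for all $X\in\RR^d_N$ with $\norm X<\delta$ and all $i,h,v$. In particular $f$ is $N$-monotone near $0$.
\end{lemma}

\begin{proof}
Let $\Xi$ be a tuple of $N$ by $N$ matrices with indeterminate entries. By the Hilbert basis theorem, the module generated by all $\Xi^w$ over the polynomial ring in these entries is generated by the words of length less than some $L$. We may take $L>\max(j,\deg f)$. Comparing degrees, for $|w|\ge L$ we get
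\begin{equation}\label{noether}
X^w=\sum_{|u|<L}t_{w,u}(X)X^u,\qquad t_{w,u}(0)=0,
\end{equation}
with polynomials $t_{w,u}$ in the entries of $X$.

Suppose the lemma fails. Then for some $i$ there are tuples $X^{(n)}\to0$ and series $p_n=s^{X^{(n)}}_{h_n,v_n}$ with
\[
\max_{|u|<L}|p_n(u)|=1,\qquad\limsup B_i^f(p_n,p_n)\le0.
\]
By \eqref{noether}, a subsequence converges coefficientwise to a nonzero polynomial $p$, whose rank is at most $N$. The form $B_i^f$ involves only finitely many coefficients, so $B_i^f(p,p)\le0$. This is a contradiction.
\end{proof}

A polynomial of rank at most $N$ has degree less than $N$. Indeed, if $w$ is a longest word occurring in $p$, the polynomials $\partial_\alpha p$ for the prefixes $\alpha$ of $w$ have distinct degrees. So the hypothesis of Lemma \ref{local} can be arranged one degree at a time.

\begin{lemma}\label{raise}
Let $\mathcal K$ be the set of all polynomials, or the set of those of rank at most $N$. Let $f$ be a self-adjoint polynomial whose forms $B_i^f$ are positive on the nonzero elements of $\mathcal K\cap\PP_{j-1}$. For large $\lambda$, the forms of
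\[
f+\lambda\sum_i\sum_{|\alpha|=j}\alpha^*x_i\alpha
\]
are positive on the nonzero elements of $\mathcal K\cap\PP_j$, and they equal those of $f$ on $\PP_{j-1}$.
\end{lemma}

\begin{proof}
For $p\in\PP_j$, the new term adds $\lambda\sum_{|\alpha|=j}|p(\alpha)|^2$ to each form. The unit vectors of $\mathcal K\cap\PP_j$ at which some $B^f_i$ is not positive form a compact set disjoint from $\PP_{j-1}$. On this set the added sum is bounded away from zero.
\end{proof}

Starting from $\sum x_i$, we obtain for each $m$ a self-adjoint polynomial $f_m$ whose forms are positive definite on $\PP_m$.

\begin{proof}[Proof of Theorem \ref{exact}]
After a dilation we may assume that $f$ is convergent.

(1)$\Rightarrow$(2). Let $p\in\PP_m$, and use Lemma \ref{rank} and \eqref{approx} with $X$ absent. The tuples $Y_t$ have size at most $N$ and tend to $0$. So $B_i^f(p_t,p_t)\ge0$ by \eqref{deriv}. Now apply Lemma \ref{cont}.

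(2)$\Rightarrow$(3). The forms of $F=f+\ep f_m$ are positive definite on $\PP_m$. So for some $t>0$,
\[
t^2\sum_iB_i^F(p,p)\le\sum_iB_i^F(\partial_ip,\partial_ip)\qquad(p\in\PP_m,\ p(\emp)=0).
\]
This says that the forms of $F(tx)$ satisfy (H3) on $\PP_m$. Proposition \ref{model} gives $g$ such that $F(0)+g(x/t)$ agrees with $F$ through degree $2m+1$. Let $\ep\to0$.

(3)$\Rightarrow$(2). Apply the first implication to the approximating functions, which are monotone at every size.

(2)$\Rightarrow$(1). Let $N<\nu(m)$, and write $G=B_1^{f_m}$. Take the sum of the palindromes of length $m$, project it $G$-orthogonally off $\PP_{m-1}$, and normalize. This gives $p_0$ with $G(p_0,p_0)=1$. By Lemma \ref{rank}, $p_0$ has rank $\nu(m)>N$. For $p\in\PP_m$ we can write $G(p,p_0)=\sum_{|\beta|=m}\gamma_\beta p(\beta)$. Put
\[
f=f_m-\lambda\sum_{|\alpha|=|\beta|=m}\overline{\gamma_\alpha}\gamma_\beta\,\alpha^*x_1\beta.
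\]
On $\PP_m$ the forms $B_i$ with $i\ne1$ are unchanged, while
\[
B_1^f(p,p)=G(p,p)-\lambda|G(p,p_0)|^2.
\]
The polynomials in $\PP_m$ of rank at most $N$ with $G(p,p)=1$ form a compact set containing no multiple of $p_0$. On this set $|G(p,p_0)|<1$. So for $\lambda$ slightly larger than $1$, the form $B_1^f$ is positive on this set and negative at $p_0$.

Apply Lemma \ref{raise} for $j=m+1,\dots,N-1$, and then Lemma \ref{local}. The resulting polynomial is $N$-monotone near $0$ and violates (2).
\end{proof}

\subsection{The rate of approximation}

Here we use a free semicircular system. The Wick formula and the norm estimate below are standard (see \cite{bs}), and we include the short verifications.

Let $\mathcal F$ be the Hilbert space with orthonormal basis $(e_\gamma)$ indexed by words, and let $\Omega=e_\emp$. Put $L_ie_\gamma=e_{x_i\gamma}$ and $R_\beta e_\gamma=e_{\gamma\beta}$. The operators $S_i=L_i+L_i^*$ commute with the operators $S_j'=R_{x_j}+R_{x_j}^*$. Define
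\[
W(w)=\sum_{w=\alpha\beta}R_\beta R_{\alpha^*}^*.
\]
Then $W(w)^*=W(w^*)$. Also $W(wx_j)=S_j'W(w)-W(w')$ if $w=w'x_j$, and $W(wx_j)=S_j'W(w)$ otherwise. So each $W(w)$ commutes with each $S_i$. Splitting the sum according to whether $|\alpha|\ge|w_1|$ or $|\alpha|\le|w_1|$ gives
\begin{equation}\label{wick}
W(w_1w_2)=W(w_2)R_{w_1^*}^*+R_{w_2}W(w_1)-R_{w_2}R_{w_1^*}^*.
\end{equation}

Let $n=\lceil\log_d(45000N)\rceil$, so that $\ell=4n+1$. Put
\[
\xi=d^{-n/2}\sum_{|\alpha|=n}\alpha\alpha^*.
\]
We regard $\xi$ both as a self-adjoint polynomial and as a unit vector of $\mathcal F$. Extending linearly, let $R=R_\xi$, $U=W(\xi)$ and $W=W(\xi^2)$. Then $R$ is an isometry, $W$ is self-adjoint, and \eqref{wick} gives
\[
W=UR^*+RU-RR^*.
\]
The terms of $U$ with $|\alpha|=t$ sum to an operator of norm at most that of the matrix $[\xi(\alpha\beta)]_{|\alpha|=t,\,|\beta|=2n-t}$. As in Lemma \ref{rank}, this matrix has disjointly supported rows or columns, and its norm is $d^{-\min(t,2n-t)/2}$. Hence $\norm U\le2/(1-d^{-1/2})<7$ and $\norm W\le15$.

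\begin{lemma}\label{small}
Let $E\subset\mathcal F$ be a subspace of dimension at most $2N$, invariant under each $L_j^*$. Then $|\ip{W\eta}{\eta'}|\le\frac1{10}\norm\eta\norm{\eta'}$ for $\eta,\eta'\in E$.
\end{lemma}

\begin{proof}
For each word $\gamma$, the matrix $M_\gamma=[\eta(\gamma\alpha\beta^*)]_{|\alpha|=|\beta|=n}$ has rank at most $2N$, because its rows are restrictions of elements of $E$. Using Hilbert--Schmidt norms,
\[
\norm{R^*\eta}^2=d^{-n}\sum_\gamma|\tr M_\gamma|^2\le2Nd^{-n}\sum_\gamma\norm{M_\gamma}_2^2\le\frac{\norm\eta^2}{150^2}.
\]
The same holds for $\eta'$. The formula for $W$ now gives the constant $(7+7+1)/150$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Let $\ep=1/(10d)$ and $s_i=\ep(3+S_i)$, so that $\ep\le s_i\le5\ep$. Define
\[
f(Z)=\big(\Omega^*(I-2W)\otimes I\big)\Big(I-\sum_is_i\otimes Z_i\Big)^{-1}(\Omega\otimes I).
\]
This series is convergent, is bounded by $62$ for $\norm Z\le1$, and is self-adjoint on $\Q$. It has $\kappa=3/10$, and at the end we multiply by $10/3$. Since $W$ commutes with each $s_i$,
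\[
B_i^f(p,p)=\ip{(I-2W)s_i\hat p}{\hat p},\qquad\hat p=\sum_\beta p(\beta)s^\beta\Omega.
\]

\emph{The function $f$ is $N$-monotone.} Let $X\in\Q_N$ and $p=s^X_{h,v}$. Then $\hat p=(I\otimes h^*)u$, where $u=\sum e_\alpha\otimes u_\alpha$ is the unique solution of
\[
u=\Omega\otimes v+\sum_i(s_i\otimes X_i)u.
\]
Let $G$ be the matrix of the map $v\mapsto u_\emp$. Apply $R_{x_j\alpha}^*\otimes I$ to this equation. We find that $(R_{x_j\alpha}^*\otimes I)u$ solves the same equation with $\ep X_ju_\alpha$ in place of $v$. Hence $u_{x_j\alpha}=\ep GX_ju_\alpha$.

It follows that $E_0=\{(I\otimes h^*)u:h\in\C^N\}$ is invariant under each $L_j^*$. So is $E_0+L_iE_0$, which has dimension at most $2N$ and contains $\hat p$ and $s_i\hat p$. By Lemma \ref{small},
\[
B_i^f(p,p)\ge\ep\norm{\hat p}^2-\tfrac2{10}\cdot5\ep\norm{\hat p}^2=0.
\]

\emph{A negative direction.} Below, $C$ denotes constants depending only on $d$. We have $e_{x_i\alpha}=(\ep^{-1}s_i-3)e_\alpha-L_i^*e_\alpha$. By induction there is $p\in\PP_{2n}$ with $\hat p=\xi$ and $\sum|p(w)|\le C^n$. Since $W$ preserves the parity of the length of words, $\ip{WS_1\xi}{\xi}=\ip{S_1\xi}{\xi}=0$. Only the terms of $W$ that preserve length contribute to $\ip{W\xi}{\xi}$, and they sum to $RR^*$. So $\ip{W\xi}{\xi}=1$, and
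\[
B_1^f(p,p)=-3\ep.
\]
If $g$ is matrix monotone on $\Q$, then $B_1^g(p,p)\ge0$ by Corollary \ref{limit}. Hence $F=f-g$ has a coefficient with $|c_w|\ge C^{-\ell}$, for some word $w=x_{i_1}\cdots x_{i_j}$ with $j\le\ell$.

\emph{From a coefficient to a value.} Let $\delta$ be the supremum in the theorem. It bounds $\norm F$ at smaller sizes too, by direct sums. It increases with $r$, so we may assume $r\le1/8$. We may also assume $\delta\le r$.

Elements of $\LL_{\kappa'}$ satisfy $g(r,\dots,r)-g(-r,\dots,-r)\ge2r\kappa'$. So Corollary \ref{limit} and the bound $\delta\le r$ show that $|g(0)|$ and the constant $\kappa'$ of $g$ are at most $C$. By \eqref{homog}, $\norm{F(Z)}\le C$ for $\norm Z\le1/2$.

On $\C^{j+1}$, with matrix units $E_{ab}$ indexed from $0$, put
\[
X_i=\tfrac12\sum_{a:\,i_a=i}(E_{a-1,a}+E_{a,a-1}).
\]
Then $\norm X\le1$. Let $\varphi(t)$ be the $(0,j)$ entry of $F(tX)$. Its coefficient of $t^j$ is $2^{-j}c_w$. Also $|\varphi|\le\delta$ on $[-r,r]$, and $|\varphi|\le C$ for $|t|\le1/2$.

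Substitute $t=r(\zeta+\zeta^{-1})/2$ and apply the three circles theorem on $1\le|\zeta|\le1/(2r)$. On $|\zeta|=2$ we get $|\varphi|\le C\delta^{1-\tau}$, where $(2r)^\tau=1/2$ and $\tau\le1/2$. The corresponding ellipse surrounds the disk $|t|\le r/2$. So the Cauchy estimate gives $\delta^{1-\tau}\ge(r/C)^\ell$ with $C\ge1$. Finally,
\[
\delta\ge(r/C)^{\ell(1+2\tau)}\ge\big(r/(8C^2)\big)^\ell,
\]
since $(r/C)^{2\tau}\ge1/(8C)$.
\end{proof}

\subsection{The order of contact at size $N$}

The next lemma is a dimension count of the kind used for general representations of quivers \cite{sch}.

\begin{lemma}\label{cyclic}
Let $d,N\ge2$ and $j=\lceil\log_dN\rceil+3$. There is $X\in\RR^d_N$ such that $\spn\{X^\alpha v:|\alpha|\le j\}=\C^N$ for every $v\ne0$.
\end{lemma}

\begin{proof}
Fix $a\le j$ and integers $1=n_0\le\dots\le n_a\le N$. Put $\delta_0=1$ and $\delta_b=n_b-n_{b-1}$. Flags $K_0\subset\dots\subset K_a$ with these dimensions form a variety of dimension $\sum_{b=0}^a\delta_b(N-n_b)$. The inclusions $T_iK_{b-1}\subset K_b$ impose $d\sum_{b=1}^a\delta_{b-1}(N-n_b)$ independent linear conditions on a complex tuple $T$. So for $T$ outside a proper algebraic subset, such a flag exists only if
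\[
\sum_{b=1}^a(d\delta_{b-1}-\delta_b)(N-n_b)\le N-1.
\]
Self-adjoint tuples are Zariski dense. Choose a self-adjoint $X$ outside these finitely many subsets.

For $v\ne0$ take $K_b=\spn\{X^\alpha v:|\alpha|\le b\}$. Then $\delta_b\le d\delta_{b-1}$, so
\begin{equation}\label{growth}
(dn_{a-1}-n_a+1)(N-n_a)\le N-1.
\end{equation}
While $n_a\le N/2$, this forces $n_a\ge dn_{a-1}$. Hence $n_{j-3}>N/2$. With $c_a=N-n_a$, inequality \eqref{growth} gives
\[
c_a(N+1-2c_{a-1}+c_a)\le N-1.
\]
From $c_{j-3}<N/2$ we get in turn $c_{j-2}\le\sqrt N$, $c_{j-1}\le1$ and $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(2)]
The tuples with the property in Lemma \ref{cyclic} form a nonempty, open, unitarily invariant cone in $\RR^d_N$. All of them are irreducible. On the Hilbert--Schmidt unit sphere, choose a nonzero, smooth, unitarily invariant real function $\chi$ with compact support in this cone. Extend $\chi$ homogeneously of degree $2j+1$. By compactness, for small $X$ in the support of $\chi$,
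\[
|D\chi(X)[hh^*\ee_i]|\,\norm v^2\le C\norm X^{2j}\norm h^2\norm v^2\le C'\sum_{|\alpha|\le j}|h^*X^\alpha v|^2.
\]

Let $f=f_{N-1}$ at sizes below $N$, and let $f=f_{N-1}+\delta\chi I$ at size $N$. This is a real free function, because $\chi$ vanishes on direct sums. By Lemma \ref{local}, it is $N$-monotone near $0$ for small $\delta>0$.

Suppose $f-g=o(\norm X^{2j+1})$ at size $N$ for some real analytic $g$. By homogeneity, $\delta\chi I$ equals the Taylor polynomial of degree $2j+1$ of $g-f_{N-1}$. This is impossible, since $\chi$ is nonzero and vanishes on an open set. A dilation makes $f$ $N$-monotone on all of $\Q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{amy} J. Agler, J. E. McCarthy and N. J. Young, Operator monotone functions and L\"owner functions of several variables, \emph{Ann. of Math.} 176 (2012), 1783--1826.
\bibitem{aks} Y. Ameur, S. Kaijser and S. Silvestrov, Interpolation classes and matrix monotone functions, \emph{J. Operator Theory} 57 (2007), 409--427.
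\bibitem{bs} P. Biane and R. Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, \emph{Probab. Theory Related Fields} 112 (1998), 373--409.
\bibitem{dob} O. Dobsch, Matrixfunktionen beschr\"ankter Schwankung, \emph{Math. Z.} 43 (1937), 353--388.
\bibitem{don} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.
\bibitem{fl} M. Fliess, Matrices de Hankel, \emph{J. Math. Pures Appl.} 53 (1974), 197--222.
\bibitem{han} F. Hansen, The fast track to L\"owner's theorem, \emph{Linear Algebra Appl.} 438 (2013), 4557--4571.
\bibitem{hjt} F. Hansen, G. Ji and J. Tomiyama, Gaps between classes of matrix monotone functions, \emph{Bull. London Math. Soc.} 36 (2004), 53--58.
\bibitem{hei} O. Hein\"avaara, Characterizing matrix monotonicity of fixed order on general sets, arXiv:1906.06155.
\bibitem{kr} M. G. Krein, The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I, \emph{Mat. Sb.} 20 (1947), 431--495.
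\bibitem{lo} K. L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} 38 (1934), 177--216.
\bibitem{mat} R. Mathias, Concavity of monotone matrix functions of finite order, \emph{Linear Multilinear Algebra} 27 (1990), 129--138.
\bibitem{ost} H. Osaka, S. Silvestrov and J. Tomiyama, Monotone operator functions, gaps and power moment problem, arXiv:math/0606421.
\bibitem{pal} M. P\'alfia, L\"owner's theorem in several variables, arXiv:1405.5076.
\bibitem{pas} J. E. Pascoe, The noncommutative L\"owner theorem for matrix monotone functions over operator systems, arXiv:1706.08236.
\bibitem{ptd} J. E. Pascoe and R. Tully-Doyle, Free Pick functions: representations, asymptotic behavior and matrix monotonicity in several noncommuting variables, arXiv:1309.1791.
\bibitem{royal} J. E. Pascoe and R. Tully-Doyle, The royal road to automatic noncommutative real analyticity, monotonicity, and convexity, arXiv:1907.05875.
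\bibitem{sch} A. Schofield, General representations of quivers, \emph{Proc. London Math. Soc.} 65 (1992), 46--64.
\end{thebibliography}

\end{document}
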